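\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sm}{{\rm sm}}
\newcommand{\res}{{\rm res}}
\newcommand{\sing}{{\rm sing}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
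\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\bphi}{\overline{\phi}}
\newcommand{\Exc}{\Delta_{\rm exc}}

\begin{document}

\title[Extremal transition of partial flag varieties]
{Extremal transition and quantum cohomology: all partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A partial flag variety $X_\sm$ degenerates to a toric variety with a crepant resolution $X_\res$. Iritani and Xiao proved for three flag varieties, and conjectured for all, that a subquotient of the quantum connection of $X_\res$, taken where the exceptional Novikov variables equal one, embeds in the quantum connection of $X_\sm$. We show that the conjecture as stated fails for $\Gr(3,6)$ and $\Gr(4,8)$. We then prove a corrected version for every partial flag variety, with formal flat sections in place of kernels of residues. The embedding preserves the Poincar\'e pairing and is compatible with the topology of the transition. In torus-equivariant cohomology it is always an isomorphism.
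\end{abstract}

\maketitle

\section{Introduction}

An extremal transition consists of a singular projective variety together with a crepant resolution and a smoothing,
\[
X_\res \xrightarrow{\ \pi\ } X_\sing \xleftarrow{\ r\ } X_\sm ,
\]
where $r$ is the collapsing map. One expects to recover the quantum cohomology of $X_\sm$ from that of $X_\res$ by setting the Novikov variables of the exceptional curves equal to one. Threefold conifold transitions were treated by Li--Ruan \cite{LR} and Lee--Lin--Wang \cite{LLW}, cubic transitions by Mi \cite{Mi}, and transitions between toric hypersurfaces by Mi--Shoemaker \cite{MS}.

In this paper $X_\sm=\Fl(n_1,\dots,n_l,n)$ is a partial flag variety, $X_\sing$ is its toric degeneration \cite{GL}, and $X_\res$ is the resolution of \cite{BCFKvS}. The Novikov variables of $X_\res$ are $q_1,\dots,q_l$, which we identify with those of $X_\sm$, and one exceptional variable $q_b$ for each box $b$ of the ladder diagram. Let $\phi_i,\phi_b\in H^2(X_\res)$ and $\bphi_i\in H^2(X_\sm)$ be the dual classes, and put $\Exc=\{q_b=1\text{ for all }b\}$. Iritani and Xiao \cite{IX} worked out $\Fl(1,2,3)$, $\Gr(2,4)$ and $\Gr(2,5)$, and conjectured the following in general \cite[\S7]{IX}.
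\begin{itemize}
\item[(C1)] The structure constants of $QH^*(X_\res)$ are rational functions.
\item[(C2)] The operators $\phi_i\star$ are regular along $\Exc$. The quantum connection has logarithmic poles along $q_b=1$, with nilpotent residues $N_b$.
\item[(C3)] Put $V=\bigcap_b\Ker N_b$ and $W=V\cap V^\perp$. There is a map $\theta\colon V/W\to H^*(X_\sm)$ which preserves the pairing and takes the residual connection on $\Exc$ to the quantum connection.
\item[(C4)] We have $\Image\pi^*\subset V$ and $\theta\circ\pi^*=r^*$.
\end{itemize}
It turns out that (C1) and (C2) are false, so that (C3) and (C4) have no meaning in general.

\begin{theorem}[see Theorems \ref{thm:36} and \ref{thm:48}]\label{thm:false}
For $\Gr(3,6)$, the quantum product of $X_\res$ is not rational, and it is branched along a divisor containing $\Exc$. For $\Gr(4,8)$, the eigenvalues of $\phi_1\star$ are unbounded near $\Exc$.
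\end{theorem}

We therefore define the subquotient without using residues. Let $\K=\C(q_1,\dots,q_l,z)$, where $z$ is the parameter of the quantum connection $\nabla$. Let $\cQ$ be the span over $\K(q_b)$ of the iterated covariant derivatives of $1\in H^*(X_\res)$. It has dimension $\dim H^*(X_\res)$, and is an algebraic model of the quantum connection. Let $\widehat\K$ be the ring $\K[\![q_b-1]\!]$ with the non-zero polynomials inverted. We set
\begin{equation}\label{eq:VW}
\cV:=\{s\in\cQ\otimes\widehat\K : \nabla_b\, s=0\text{ for all boxes }b\},
\qquad \cW:=\cV\cap\cV^\perp .
\end{equation}
The orthogonal is taken for the $\K$-valued pairing $(s(z),s'(-z))$. The operators $\nabla_1,\dots,\nabla_l$ define the \emph{residual connection} on $\cV$. When the quantum connection has the form predicted by (C1) and (C2), we get back $V$ and $W$ (Remark \ref{rem:old}). Our main result is the following.

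\begin{theorem}\label{thm:main}
For every partial flag variety there is a $\K$-linear map $\theta\colon\cV\to H^*(X_\sm)\otimes\K$ with the following properties.
\begin{enumerate}
\item[(a)] The map $\theta$ takes the residual connection to the quantum connection of $X_\sm$, preserves the Poincar\'e pairing, and has kernel $\cW$. For $s\in\cV$, the function $(s,1)$ has no poles, and $(s,1)|_{\Exc}=(\theta s,1)$.
\item[(b)] The image of $\theta$ is $H^\circ\otimes\K$, where $H^\circ\subset H^*(X_\sm)$ is a graded subspace which contains $1$, is preserved by all $\bphi_i\star$, and has non-degenerate pairing. We have $H^\circ=H^*(X_\sm)$ for complete flag varieties and for $\Gr(k,n)$ with $n$ odd.
\item[(c)] Let $T\subset SL_n$ be the maximal torus, and adjoin its equivariant parameters to $\K$. Then (a) holds for $T$-equivariant quantum cohomology, and $\theta$ induces an isomorphism
\[
\cV/\cW\cong H^*_T(X_\sm)\otimes\K .
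\]
\item[(d)] Let $\alpha\in H^{2k}(X_\sing)$, let $\hG$ be the Gamma class of $X_\res$, and let $L$ denote the standard fundamental solutions at $z=1$. The flat section $s_\alpha=L(\hG\cup\pi^*\alpha)$ continues along positive real $q_b$ to a flat section of $\cV$, and
\[
\theta(s_\alpha)=L\bigl(r^*\alpha+\text{\rm terms of degree}>2k\bigr).
\]
\end{enumerate}
\end{theorem}

Parts (a) and (d) replace (C3) and (C4). Non-equivariantly $\theta$ need not be onto: for $\Gr(2,4)$ the subspace $H^\circ$ has codimension one \cite{IX}. Part (c) shows that this loss never occurs equivariantly. We do not determine $H^\circ$ for all flag varieties, nor the terms of higher degree in (d), and we do not claim that $\theta$ is independent of $q$ and $z$.

The proof relies on the mirror theorems of Givental \cite{Giv98} for $X_\res$ and of Chow \cite{Chow} for $X_\sm$. The latter concerns Rietsch's mirror \cite{Rie08}, and extends work of Marsh--Rietsch \cite{MR} and Lam--Templier \cite{LT}. The Laurent polynomial mirror of \cite{Giv97,BCFKvS} is both the restriction of the first mirror to $\Exc$ and an open subset of the second. It can have too few critical points; Chen--Kalashnikov \cite{CK} recover the missing ones for Grassmannians by means of a different deformation. We work with its twisted de Rham cohomology instead, and show that this is dual to $\cV$. Part (d) also uses the degeneration of Schubert varieties due to Kogan--Miller \cite{KM}.

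The plan is as follows. In \S\ref{sec:prelim} we fix notation and state the mirror theorems. We construct $\theta$ in \S\ref{sec:theta}, prove (d) in \S\ref{sec:top}, and finish the proof of Theorem \ref{thm:main} in \S\ref{sec:image}. The counterexamples are in \S\ref{sec:36} and \S\ref{sec:48}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometry of the transition}
We follow \cite{BCFKvS} and \cite[\S7]{IX}. Put $n_0=0$, $n_{l+1}=n$, $k_p=n_p-n_{p-1}$ and $N=\dim X_\sm$. The triangle $\sT=\{(a,h)\in\Z_{\ge0}^2: a+h<n\}$ contains the \emph{stars} $s_p=(n-n_p,n_{p-1})$ and the small triangles
\[
\sT_p=\{s_p+(i,j): i,j\ge0,\ i+j<k_p\},\qquad 1\le p\le l+1 .
\]
The $N$ remaining points of $\sT$ form the set $D$ of \emph{dots}. An \emph{edge} $e\in E$ is a step to the right or downwards, from a dot or star $e^-$ to a dot or star $e^+$. A \emph{box} is a unit square made of edges. The $i$th \emph{roof} is the path from $s_{i+1}$ to $s_i$ along the upper right boundary of this graph.

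Let $r_e=\mathbf e_{e^+}-\mathbf e_{e^-}\in\Z^D$, where $\mathbf e_s=0$ for a star. The fan $\Sigma$ of $X_\sing$ consists of the cones over the faces of the convex hull of the $r_e$. We write $e\in\sigma$ for $r_e\in\sigma$, and $X_\sigma$ for the closed toric subvariety of $\sigma\in\Sigma$. The primitive collections of $X_\res$ are the roofs and, for each box, the pair of its left and bottom edges. Let $R_e$ be the classes of the toric divisors. The group $H_2(X_\res,\Z)=\{\beta\in\Z^E:\sum\beta_er_e=0\}$ has a basis $C_i$, $C_b$ generating the Mori cone. Here $C_i$ is the indicator of the $i$th roof, while $C_b$ is $+1$ on the left and bottom edges of $b$ and $-1$ on its top and right edges. An index $j$ on $q$, $\phi$ or $C$ runs over both roofs and boxes.

The classes $\phi_i$ come from $X_\sing$, and $\phi=\sum_i\phi_i$ comes from an ample class. So for every $\sigma\in\Sigma$ we can write
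\begin{equation}\label{eq:ample}
\phi=\sum_{e\notin\sigma}c_eR_e\quad\text{with all }c_e>0 .
\end{equation}
The polytope of $\phi$ is the Gelfand--Cetlin polytope $\Pi$ of functions $\eta\colon\sT\to\R$ which equal $-p$ on $\sT_p$ and do not decrease along edges. We write $\Pi_\sigma$ for its faces, and put $\bphi=\sum_i\bphi_i$. We use the degeneration of \cite{GL} in the form given in \cite{KM}, projected to the Pl\"ucker spaces of $X_\sm$. It is $T$-equivariant, and the $T$-weight of $\eta$ has components
\[
\wt_k(\eta)=\sum_{a+h=k}\eta(a,h)-\sum_{a+h=k-1}\eta(a,h),\qquad 0\le k<n .
\]
The equivariant parameters $\lambda_0,\dots,\lambda_{n-1}$ have sum zero. We normalize them so that $\bphi_i$ restricts to $\sum_{k\in J}\lambda_k$ at a fixed flag whose $i$th subspace is $\C^J$.

\subsection{Quantum connection}
Write $\partial_j=q_j\frac{\partial}{\partial q_j}$ and $\nabla^\pm_j=\partial_j\pm z^{-1}(\phi_j\star)$, with $\nabla=\nabla^+$. The connections $\nabla^+$ and $\nabla^-$ are dual under the Poincar\'e pairing. The fundamental solution of $\nabla$ is $L(q,z)=\widetilde L(q,z)\prod_jq_j^{-\phi_j/z}$, where $\widetilde L$ is the identity at $q=0$ and at $z=\infty$. The adjoint of $L(q,z)$ is $L(q,-z)^{-1}$. We use the same notation for $X_\sm$.

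\subsection{Mirror theorems}
Let $M\to B$ be a smooth affine morphism of relative dimension $N$ onto a torus. Let $F_\lambda$ be the sum of a regular function $F$ and a combination of logarithms of units, with coefficients linear in $\lambda$. Put
\[
G^\pm(M)=\Omega^N_{M/B}[z,\lambda]\big/(zd\pm dF_\lambda\wedge)\,\Omega^{N-1}_{M/B}[z,\lambda].
\]
This carries the Gauss--Manin connection and commutes with base change. In the non-equivariant theory we set $\lambda=0$. Statements about $G^-$ follow from those about $G^+$ by $z\mapsto-z$.

The mirror of $X_\res$ is the torus $Y=(\C^\times)^E$, with the projection $q^\beta=x^\beta$, the function $F=\sum_ex_e$, and the invariant relative volume form $\omega$. Let $Y_1$ be its restriction to $\Exc$. On $Y_1$ we can write $x_e=y_{e^+}/y_{e^-}$, with $y$ defined up to a common factor, and then $q_i=y_{s_i}/y_{s_{i+1}}$. Extend $y$ to $\sT$ by $y=y_{s_p}$ on $\sT_p$, and put
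\begin{equation}\label{eq:p}
F_\lambda=F+\sum_{k=0}^{n-1}\lambda_k\log p_k,\qquad
p_k=\prod_{a+h=k}y_{a,h}\Big/\prod_{a+h=k-1}y_{a,h}.
\end{equation}
We extend $F_\lambda$ to $Y$ by writing it as $\sum_e(x_e+\lambda_e\log x_e)$ for suitable linear forms $\lambda_e$. The equivariant lifts of the $\phi_j$ are fixed by $R_e=\sum_j(R_e\cdot C_j)\phi_j-\lambda_e$. For $\nu\in\Z_{\ge0}^E$ put
\[
I^\nu=\prod_jq_j^{\phi_j/z}\sum_{\beta\text{ effective}}q^\beta\prod_{e\in E}
\frac{\prod_{c\le0}(R_e+cz)}{\prod_{c\le\beta_e-\nu_e}(R_e+cz)},\qquad I=I^0 .
\]
With $\partial_e=\sum_j(R_e\cdot C_j)\partial_j$, we have $I^\nu=\prod_e\prod_{c=0}^{\nu_e-1}(z\partial_e-\lambda_e-cz)\,I$. The mirror map is trivial. Indeed $c_1\cdot C_i\ge2$ and $c_1\cdot C_b=0$, and a non-zero class with $c_1\cdot\beta=0$ has at least two negative entries, because every $r_e$ is a vertex of the convex hull.

\begin{theorem}[\cite{Giv98,Iri,CCIT}]\label{thm:toric}
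The assignment $[x^\nu\omega]\mapsto L\,I^\nu$ is a graded flat map from $G^+(Y)$ to $H_T^*(X_\res)[z][\![q]\!][q^{-1}]$ which sends $[\omega]$ to $1$. It is an isomorphism over the fraction field of $\C[\![q]\!]$, and at $z=0$ it identifies the Jacobian ring with quantum cohomology. For $\lambda=0$ and small positive $q$, the integral over the positive part of the fibre is
\begin{equation}\label{eq:gamma}
\int_{x>0}e^{-F}\omega=\int_{X_\res}\hG\cup I(q,-1).
\end{equation}
\end{theorem}

In particular $\cQ=G^+(Y)\otimes\K(q_b)$.

Let $U$ and $B_-$ be the upper unipotent and the lower triangular subgroups of $PGL_n$. We number rows and columns from $0$. Let $\dot w$ have the entries $(-1)^{n-n_p}$ in the positions $(n_{p-1}+j,\ n-n_p+j)$, $0\le j<k_p$, and zeros elsewhere. Rietsch's mirror of $X_\sm$ is the smooth irreducible affine variety
\[
Z=\{u_1t\dot wu_2\in B_- :\ u_1,u_2\in U,\ t=\operatorname{diag}(t_11_{k_1},\dots,t_{l+1}1_{k_{l+1}})\}.
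\]
The projection is $q_i=t_i/t_{i+1}$. The function is $F_\lambda=\chi(u_1)+\chi(u_2)+\sum\lambda_k\log p_k$, where $\chi(u)=\sum_a u_{a,a+1}$ and the $p_k$ are the diagonal entries. There is a nowhere vanishing relative volume form $\omega_Z$, which is the invariant form on certain open tori \cite{Rie08}.

\begin{theorem}[{\cite[Theorem 1.2]{Chow}}]\label{thm:chow}
There is a graded flat isomorphism $G^+(Z)\cong H_T^*(X_\sm)[z,q_i^{\pm1}]$ which sends $[\omega_Z]$ to $1$ and is a ring isomorphism at $z=0$.\footnote{Other sign conventions for $\dot w$ and $\chi$ replace $q_i$ by $\pm q_i$. The signs are fixed by the fact that the coefficient of $q_i$ is positive both in the quantum period and, by Lemma \ref{lem:chart}, in the constant term of $e^F$.}
\end{theorem}

\section{Comparison of quantum connections}\label{sec:theta}

\subsection{The common torus}
Lemma \ref{lem:chart} is due to Rietsch for complete flags \cite{Rie08}; see \cite{Rie06,MR,Lud} for partial flags. We give a proof in the style of \cite{FG}, since its formulas are needed in \S\ref{sec:top}.

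\begin{lemma}\label{lem:chart}
There is an open embedding $Y_1\to Z$ which preserves $q_i$ and $F_\lambda$. It pulls $\omega_Z$ back to a non-zero constant multiple of $\omega$.
\end{lemma}

\begin{proof}
Let $\epsilon_a$ be the standard row vectors. Define a second basis by $\zeta_{n_{p-1}+j}=(-1)^jy_{s_p}\epsilon_{n-n_p+j}$ for $0\le j<k_p$. Attach row vectors to the points of $\sT$ by
\begin{equation}\label{eq:ell}
\ell_{s_p+(i,j)}=(-1)^j\epsilon_{n-n_p+i+j},\qquad
\ell_{a,h}=\ell_{a,h+1}+\frac{y_{a+1,h}}{y_{a,h}}\,\ell_{a+1,h}\quad\text{for }(a,h)\in D.
\end{equation}
By descending induction, every dot satisfies
\begin{equation}\label{eq:tri}
\ell_{a,h}\in\epsilon_a+\langle\epsilon_{a'}:a'>a\rangle,\qquad
y_{a,h}\ell_{a,h}\in\zeta_h+\langle\zeta_{h'}:h'>h\rangle .
\end{equation}
Define $u,u'\in U$ by $\ell_{a,0}=\sum u_{aa'}\epsilon_{a'}$ and $y_{0,h}\ell_{0,h}=\sum u'_{hh'}\zeta_{h'}$. The recursion shows that $\chi(u)$ is the sum of the $x_e$ over the horizontal edges, and $\chi(u')$ is their sum over the vertical edges.

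Let $B_k$ be the span of the $\ell_{a,h}$ with $a+h<k$. For $a+h=k-1$ we have $y_{a,h}\ell_{a,h+1}\equiv-y_{a+1,h}\ell_{a+1,h}$ modulo $B_k$. Hence $B_k$ is spanned by the first $k$ rows of $u$, and $y_{0,k}\ell_{0,k}\equiv(-1)^kp_k\ell_{k,0}$. Let $g$ be the matrix with rows $\zeta_h$, and let $\iota=\operatorname{diag}((-1)^k)$. Then
\[
u'\cdot g\iota\cdot\iota u^{-1}\iota
\]
is lower triangular with diagonal \eqref{eq:p}, and $g\iota=t\dot w$ with $t_p=y_{s_p}$. Since $\chi(\iota u^{-1}\iota)=\chi(u)$, this defines a map $Y_1\to Z$ preserving $q_i$ and $F_\lambda$.

Let $U'\subset U$ be the block diagonal subgroup with blocks of sizes $k_{l+1},\dots,k_1$. A point of $Z$ determines $t$ and the coset $uU'$ of $u=\iota u_2^{-1}\iota$. Let $\Delta_{a,h}$ be the minor of $u$ on the first $a+h$ rows and on the columns of $\epsilon_0,\dots,\epsilon_{a-1},\zeta_0,\dots,\zeta_{h-1}$, taken in increasing order. It depends only on $uU'$. For a dot $(a,h)$, the basis $\ell_{0,0},\dots,\ell_{a,0},\ell_{a,1},\dots,\ell_{a,h}$ of $B_{a+h+1}$ is triangular by \eqref{eq:tri}. Computing minors in this basis gives
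\begin{equation}\label{eq:minors}
\hat y_{a,h}:=\frac{y_{a,h}}{y_{s_p}}=\frac{\Delta_{a+1,h}}{\Delta_{a,h+1}},\qquad n_{p-1}\le h<n_p .
\end{equation}
Here the sign $(-1)^{h-n_{p-1}}$ in $\zeta_h$ cancels the sign from ordering the columns. Thus the map is injective, and so it is an open embedding.

On $Y_1$ the form $\omega_Z\wedge\bigwedge d\log q_i$ is a monomial times an invariant form. Being invariant on some open torus, it has at most logarithmic poles along every divisorial valuation. Hence the monomial is constant.
\end{proof}

We rescale $\omega_Z$ so that this constant is $1$.

\subsection{The pairing}
Let $M\to B$ be as in \S\ref{sec:prelim}. On $M\times_BM$ consider the relative de Rham complex with differential $zd+d(F_\lambda(x')-F_\lambda(x))\wedge$. Its top cohomology is $G^-(M)\otimes G^+(M)$. The local cohomology of each $\Omega^j$ along the diagonal is concentrated in degree $N$. The fundamental class of the diagonal, which lies in the local cohomology of $\Omega^N$, is killed by $d$ and by every form whose pull-back to the diagonal vanishes. It is therefore a cocycle, and forgetting supports gives
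\[
\delta_M\in G^-(M)\otimes G^+(M).
\]
This class is homogeneous of complex degree $N$, and is compatible with base change and with restriction to open subsets. It is flat: if $\xi$ lifts a vector field on $B$, then the fundamental class is killed by the Lie derivative along $(\xi,\xi)$ and by $\xi F_\lambda(x')-\xi F_\lambda(x)$. The next lemma is a uniqueness argument of the kind used in \cite{DS}.

\begin{lemma}\label{lem:diag}
For $M=Y$ and $M=Z$ we have $\delta_M=c_M\sum_a\gamma_a\otimes\gamma^a$, where $\gamma_a$ and $\gamma^a$ are Poincar\'e dual bases and $c_M\in\C$. Moreover $c_Y\neq0$.
\end{lemma}

\begin{proof}
It suffices to work equivariantly. Regard $\delta_M$ as a flat endomorphism $A=\sum_\beta q^\beta A_\beta$ of degree zero, with $A_\beta$ polynomial in $z$ and $\lambda$. If $\beta$ is a minimal exponent, then $z(\phi_j\cdot\beta)A_\beta+[\phi_j\cup,A_\beta]=0$ for all $j$. The top power of $z$ shows that $\beta=0$, so $A_0$ commutes with the divisor classes. These generate the localized equivariant cohomology. Hence $A_0$ is multiplication by $A_0(1)$, which is a constant $c_M$ for degree reasons. Now $A-c_M$ has no minimal exponent, and so it vanishes.

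For positive $q$, the minimum of $F$ on the positive part of the fibre of $Y$ is a non-degenerate critical point. At $z=\lambda=0$ our complex is a Koszul complex, so we may compute $\delta_Y$ near this point in Morse coordinates. There it is a product of one-variable classes $\pm\frac{F'(x)-F'(x')}{x-x'}\,dx\otimes dx'$, and it is non-zero.
\end{proof}

Consequently the Poincar\'e pairing between $\cQ$ and $G^-(Y)\otimes\K(q_b)$ is perfect and takes values in $\K(q_b)$. This justifies the definition of $\cW$ in \eqref{eq:VW}.

\subsection{Construction of $\theta$}
The following holds both equivariantly and non-equivariantly.

\begin{proposition}\label{prop:dual}
For $s\in\cV$, the functional $(s,\cdot)$ maps $G^-(Y)$ into $\K[\![q_b-1]\!]$. Setting $q_b=1$ gives a flat isomorphism from $\cV$ onto the dual of $G^-(Y_1)\otimes\K$.
\end{proposition}

\begin{proof}
The $D$-module $G^-(Y)\otimes\C(z,\lambda)$ is simple. To see this, pull it back to $(\C^\times)^E$ by writing $x_e=a_ey^{r_e}$. Up to a twist of rank one, we obtain the restriction of the Fourier transform of $\jmath_+\mathcal L$. Here $\mathcal L$ is a connection of rank one and $\jmath\colon(\C^\times)^D\to\C^E$ is $y\mapsto(y^{r_e})$. The $r_e$ generate $\Z^D$ as a monoid, so $\jmath$ is a closed embedding, and $\jmath_+\mathcal L$ is simple by Kashiwara's theorem.

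The space $\cV$ is finite-dimensional over the field of constants $\K$. The pairing gives a $D$-module map
\[
G^-(Y)\otimes\C(z,\lambda)\longrightarrow\Hom_\K\bigl(\cV,\ \widehat\K/\K[\![q_b-1]\!]\bigr).
\]
The target is torsion, while the source is simple and not torsion. So the map is zero, which is the first claim. Hence $\cV$ is the space of maps $G^-(Y)\otimes\K\to\K[\![q_b-1]\!]$ which are $\K[q_b^{\pm1}]$-linear and commute with the $\partial_b$. By Taylor's formula, such maps correspond bijectively to functionals on the fibre at $q_b=1$.
\end{proof}

We define $\theta$ to be the transpose of the restriction map
\begin{equation}\label{eq:restr}
H_T^*(X_\sm)[z,q_i^{\pm1}]\cong G^-(Z)\longrightarrow G^-(Y_1),
\end{equation}
or of its specialization at $\lambda=0$. It is flat, and $(\theta s,1)=(s,1)|_{\Exc}$. Both $\delta_Y$ and $\delta_Z$ restrict to $\delta_{Y_1}$, so Lemma \ref{lem:diag} gives
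\begin{equation}\label{eq:isom}
c_Y\,\bigl(s(z),s'(-z)\bigr)=c_Z\,\bigl((\theta s)(z),(\theta s')(-z)\bigr).
\end{equation}

\begin{remark}\label{rem:old}
Suppose that the quantum product is rational, and that near $\Exc$ the only poles of $\nabla$ are logarithmic poles along $q_b=1$ with constant nilpotent residues. A formal gauge transformation, equal to the identity on $\Exc$, brings the $q_b$-part of $\nabla$ to the form $d+z^{-1}\sum N_b\,d\log(q_b-1)$. So restriction to $\Exc$ identifies $\cV$ with $V\otimes\K$, and $\cW$ with $W\otimes\K$.
\end{remark}

\section{Topology of the extremal transition}\label{sec:top}

In this section we prove Theorem \ref{thm:main}(d). We evaluate $I^\nu$ at $z=-1$ and, unless stated otherwise, at $\lambda=0$. Thus
\[
(s_\alpha,[x^\nu\omega])=\int_{X_\res}\hG\cup\pi^*\alpha\cup I^\nu .
\]
Let $I^\nu_d$ be the part of $I^\nu$ with $\phi\cdot\beta=d$. Let $\cD$ be the ring of differential operators generated by the $q_i$, $q_b^{\pm1}$ and $\partial_j$.

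\subsection{Analytic continuation}
The term of $I_0^\nu$ indexed by $\beta$ is a multiple of the product of the $R_e$ with $\beta_e<\nu_e$. If these edges all lie in a cone $\sigma\in\Sigma$, then \eqref{eq:ample} gives $0=\phi\cdot\beta\ge\sum_{e\notin\sigma}c_e\nu_e$. Hence:
\begin{equation}\label{eq:support}
\text{a cone of $\Sigma$ containing }\{e:\beta_e<\nu_e\}\text{ contains the support of }\nu .
\end{equation}

Next put $\partial=\partial_1+\dots+\partial_l$. By \eqref{eq:ample} we have $\partial=\sum_{e\notin\sigma}c_e\partial_e$ for each $\sigma$. Multiplying these expressions over the $K$ maximal cones, we write $\partial^KI$ as a combination of series $I^\nu$ for which the support of $\nu$ lies in no cone. For such $\nu$, write $\sum\nu_er_e=\sum\nu'_er_e$ with $\nu'$ supported on a cone of $X_\res$. Then $\beta=\nu-\nu'$ is effective, $\phi\cdot\beta>0$ and $I^\nu=q^\beta I^{\nu'}$. So there is a finite relation
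\begin{equation}\label{eq:nilp}
\partial^KI=\sum_{\phi\cdot\beta>0}c_{\beta,\nu'}\,q^\beta I^{\nu'} .
\end{equation}

\begin{lemma}\label{lem:operator}
For all $\alpha\in H^*(X_\sing)$ and $d\ge0$ we have $\pi^*\alpha\cup I_d\in\cD I_0$.
\end{lemma}

\begin{proof}
We have $(\partial-d)^{N+1}I_d=0$, so $I_d\in\cD\,\partial^KI_d$ for $d>0$. By \eqref{eq:nilp} and induction, $I_d\in\cD I_0$. It remains to show that $\pi^*\alpha\cup I_0\in\cD I_0$.

We use sheaves on the fan $\Sigma$, whose open sets are the subfans, as in \cite{BL}. Let $\Lambda$ be the ring of polynomial functions on $\C^D$, with augmentation ideal $\Lambda_+$. For a sheaf $\mathcal G$ of $\Lambda$-modules put $\mathbf h(\mathcal G)=\mathbb H^0(\Sigma,\mathcal G\otimes^{L}_\Lambda\C)$. If $\mathcal G$ is flabby, this is $\mathcal G(\Sigma)/\Lambda_+$.

Let $\cA(\sigma)=\Lambda/(\sigma^\perp)$. Let $\cH(\sigma)$ be the $(\C^\times)^D$-equivariant cohomology of the part of $X_\res$ lying over the affine chart of $\sigma$. The sheaf $\cH$ is flabby, and $\mathbf h(\cH)=H^*(X_\res)$. We claim that the image of $\mathbf h(\cA)\to\mathbf h(\cH)$ is $\Image\pi^*$. The Koszul complex of $\cA$ is quasi-isomorphic to its subcomplex $\bigoplus_k\wedge^k\sigma^\perp[k]$, so $\mathbf h(\cA)=\bigoplus_kH^k(\Sigma,\wedge^k\sigma^\perp)$. By Danilov \cite[\S12]{Dan}, this is the sum of the $(k,k)$-parts of $H^*(X_\sing)$, functorially for subdivisions. The same description applies to $\mathbf h(\cH)$, because $\cH$ is the direct image of the flabby sheaf $\cA$ of the fan of $X_\res$. The two identifications of $\mathbf h(\cH)$ with $H^*(X_\res)$ are multiplicative and agree on $H^2$ up to a scalar. The claim follows.

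Now let $\cF(\sigma)=\C[q_b^{\pm1}][x_e:e\in\sigma]\subset\mathcal O(Y)$. It is free over $\C[q_b^{\pm1}]$, with one basis element for each lattice point $m=\sum\nu_er_e$ of $\sigma$. Restriction to a face kills the basis elements outside that face, so $\cF$ is flabby. Let a linear form $\xi\in\Lambda$ act by
\[
\xi\cdot x^\nu=\Bigl(\sum_{e\in\sigma}\xi(r_e)x_e-\xi(m)\Bigr)x^\nu .
\]
Since $\sigma^\perp$ acts by zero, there is a map $\cA\to\cF$ with $1\mapsto1$.

Let $\widehat\cH$ be the completion of $\cH$, with Laurent series in the $q_b$ as coefficients. Send $x^\nu$ to the $(\C^\times)^D$-equivariant series $I_0^\nu$, without the factor $\prod_j q_j^{-\phi_j}$. By \eqref{eq:support}, this defines a map of sheaves $\cF\to\widehat\cH$. It is $\Lambda$-linear, because raising $\nu_e$ by one multiplies the term indexed by $\beta$ by $R_e-\beta_e+\nu_e$. The composite $\cA\to\cF\to\widehat\cH$ equals $\cA\to\cH$ followed by multiplication by $I_0$. Applying $\mathbf h$, we find that $\pi^*\alpha\cup I_0$ is the image of a global section of $\cF$. It is thus a combination of the $I_0^\nu$ over $\C[q_b^{\pm1}]$.
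\end{proof}

\begin{lemma}\label{lem:cont}
For small $q_1,\dots,q_l$, the series $(s_\alpha,1)=\sum_d\int\hG\cup\pi^*\alpha\cup I_d$ continues term by term along positive real $q_b$. It converges to a function which is holomorphic near $q_b=1$.
\end{lemma}

\begin{proof}
The integral \eqref{eq:gamma} is holomorphic when the $q_j$ lie in a sector around the positive axis. Replace each $q_i$ by $e^{-t}q_i$. The integral and its derivatives are then $O(t^N)$, locally uniformly. By \eqref{eq:nilp}, its $K$th derivative in $t$ is $O(t^Ne^{-t})$. So the integral is a polynomial in $t$ with holomorphic coefficients, up to $o(1)$. The constant term of this polynomial continues $\int\hG\cup I_0$. By Lemma \ref{lem:operator}, every term of the series continues.

Choose monomials $P_a$ such that the classes $P_a(\phi_j)$ form a basis of $H^*(X_\res)$. In the frame $P_a(z\nabla_j)1$, the connection matrices are rational and regular at $q=0$. So for $q_b$ outside a hypersurface, formal solutions converge for small $q_i$, locally uniformly. The maximum principle in $q_b$ extends the convergence across that hypersurface.
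\end{proof}

Thus $(s_\alpha,\cdot)$ restricts to a flat functional on $G^-(Y_1)$ at $z=1$. By Proposition \ref{prop:dual}, this is a flat section of $\cV$.

\subsection{Tropical limits}
From now on put $q_b=1$ and $q_i=e^{-t}$. Write $y=e^{-t\eta}$ on the positive part of $Y_1$, and let $t\to\infty$, as in \cite{AGIS}. Suppose that the support of $\nu$ lies in a cone. Let $\sigma=\sigma(\nu)$ be the smallest such cone, and let $d(\nu)=\dim\Pi_\sigma$. Since $\sum\nu_er_e$ is interior to $\sigma$, the integral
\[
c(\nu)=\int x^\nu\exp\Bigl(-\sum_{e\in\sigma}x_e\Bigr)
\]
converges. It is taken for the Haar measure on the positive part of the torus with character lattice $\Z^D\cap\R\sigma$. Rescale by $t$ only the directions along $\Pi_\sigma$. Dominated convergence then gives
\begin{equation}\label{eq:measure}
t^{-d(\nu)}\,x^\nu e^{-F}\omega\ \longrightarrow\ c(\nu)\vol_{\Pi_\sigma}
\end{equation}
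as measures in $\eta$, tested against continuous functions of at most exponential growth. Here $\vol$ is the Lebesgue measure normalized by the lattice.

\begin{lemma}\label{lem:limit}
Let $\alpha\in H^{2k}(X_\sing)$. Then $(s_\alpha,[x^\nu\omega])$ tends to $0$ if $d(\nu)<k$, and to $c(\nu)\,\alpha\cdot[X_{\sigma(\nu)}]$ if $d(\nu)=k$.
\end{lemma}

\begin{proof}
Only $I_0^\nu$ contributes to the limit. By \eqref{eq:support}, the class $\pi_*(\hG\cup I_0^\nu)$ comes from the homology of $X_\sigma$. So $\int\hG\cup\pi^*\alpha\cup I^\nu_0$ vanishes if $d(\nu)<k$. If $d(\nu)=k$, it equals $\kappa(q_b)\,\alpha\cdot[X_\sigma]$ for a function $\kappa$ independent of $\alpha$ and $t$. These identities persist under the continuation of Lemma \ref{lem:cont}. For $\pi^*\alpha=\phi^k$, the integral is the $k$th derivative in $t$ of the polynomial $\int\hG\cup I_0^\nu$. By \eqref{eq:gamma} and \eqref{eq:measure}, this polynomial has leading term $c(\nu)\vol(\Pi_\sigma)t^k$ at $q_b=1$. Hence $\kappa(1)=c(\nu)$.
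\end{proof}

\subsection{Schubert varieties}

\begin{lemma}\label{lem:schubert}
For each Schubert class of $X_\sm$ there are a $T$-invariant Schubert variety $\Omega$ representing it and a function $f\in\mathcal O(Z)$ with the following property. On $Y_1$ we have $f=\sum f_\nu x^\nu$, where each $\nu$ is supported on a cone and $d(\nu)\le\dim\Omega$, and $\Omega$ degenerates to the cycle
\[
\sum_{d(\nu)=\dim\Omega}f_\nu\,c(\nu)\,[X_{\sigma(\nu)}].
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the limit cycle.} Label each step $(a,h)\to(a+1,h)$ in $\sT$ by the transposition $(a,a+1)$. Reading the rows from bottom to top, each from left to right, gives a reduced word for the longest permutation. Call such a step \emph{level} for $\eta$ if $\eta$ is constant along it. Kogan and Miller \cite{KM} prove the following. The Schubert varieties $\widetilde\Omega_v$ of the complete flag variety can be indexed by permutations, with codimension the length $|v|$, so that $\widetilde\Omega_v$ degenerates to a reduced union of toric subvarieties. There is one component for each subword $S$ which is a reduced word for $v$, and its face is defined by the condition that the steps in $S$ are level.

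Let $\Omega_v$ be the image of $\widetilde\Omega_v$ in $X_\sm$. The support of its limit corresponds to
\[
K_v=\{\eta\in\Pi:\text{the level steps of $\eta$ contain a reduced word for }v\}.
\]
The limit cycle is reduced. To see this, push forward the limit of a Schubert variety which maps birationally onto $\Omega_v$. The increments of $\eta$ along the steps outside $S$ are lattice coordinates on the face of $S$. If this face keeps its dimension in $\Pi$, they are lattice coordinates on its image too. So the map has degree one, and the image determines $S$.

\emph{Step 2: the function.} Let $J_i=\{n-n_i,\dots,n-1\}$, and let $v$ be increasing on each block of $U'$. Put
\[
f=\prod_{i=1}^l\Delta_{v(J_i),J_i}(u),
\]
where $\Delta_{J',J}$ is the minor with rows $J'$ and columns $J$. This depends only on $uU'$, so $f\in\mathcal O(Z)$. We use the following standard fact, which follows from the Cauchy--Binet formula and the tableau criterion for the Bruhat order \cite[\S2.6]{BB}.
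\begin{itemize}
\item[$(*)$] Let $u=\prod_k(1+\tau_kE_{a_k,a_k+1})$ with all $\tau_k>0$, where the $E_{a,a'}$ are matrix units. Then $f(u)\neq0$ if and only if the word $(a_k)$ contains a reduced word for $v$.
\end{itemize}
Consider paths in $\sT$ which go up or right, and call a path level if its right steps are level. By $(*)$ and the Lindstr\"om--Gessel--Viennot lemma, $\eta\in K_v$ if and only if for each $i$ there are disjoint level paths from the points $(a,0)$, $a\in v(J_i)$, onto the hypotenuses of $\sT_1,\dots,\sT_i$. We call such a family \emph{long}.

Now apply the same lemma to \eqref{eq:ell}. On $Y_1$, it expresses $\Delta_{v(J_i),J_i}(u)$ as a sum over \emph{short} families. These are families of disjoint paths with the same sources, stopped on first meeting a small triangle, such that for all $p\le i$ and $0\le j<k_p$ exactly one path stops in $\{s_p+(0,j),\,s_p+(j,0)\}$. A path stopping at $s_p+(0,j)$ creates $j$ inversions, which cancel the sign in \eqref{eq:ell}. So each family contributes the product of the ratios $y_{a+1,h}/y_{a,h}$ over its right steps, with coefficient $+1$. These ratios are monomials in the $x_e$ with $e\in\sigma_0$. Here $\sigma_0$ is the cone of the vertex of $\Pi$ at which every right step is level. It contains all edges except the vertical ones from height $n_i$ to height $n_i-1$.

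We claim that a level short family exists if and only if a level long family exists. A short family extends through $\sT_p$ by induction on $j$: the $j$ paths already present step right if the next one arrives at $s_p+(0,j)$, and step up if it arrives at $s_p+(j,0)$.

Conversely, take a level long family. Let $A$ be the set of $j$ such that a path enters $\sT_p$ from the left at $s_p+(0,j)$. Let $A'$ be the set of $j$ such that a path enters from below, or starts, at $s_p+(j,0)$. By disjointness, at most $j+1$ paths enter with index $\le j$. Hence the $m$th element $j_m$ of $\{0,\dots,k_p-1\}\setminus A'$ is at most the $m$th element of $A$. Follow the $m$th lowest path entering from the left until it reaches height $n_{p-1}+j_m$, and then go right. The new paths are disjoint and form a short family. They are level for the following reason. Since $\eta$ does not increase along a level path, $\eta\ge\eta(s_p)$ at the turning point. Since $\eta$ does not decrease to the right, it is constant from there to $\sT_p$. This proves the claim, and shows that
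\begin{equation}\label{eq:Kv}
\bigcup_{f_\nu\neq0}\Pi_{\sigma(\nu)}=K_v .
\end{equation}

\emph{Step 3: the multiplicities.} Choose a reduced word $(a_1,\dots,a_N)$ for the permutation underlying $\dot w$. It contains a reduced word for $v$. The map $\tau\mapsto u=\prod_k(1+\tau_kE_{a_k,a_k+1})$ embeds $(\C^\times)^N$ in $U\cap B_-\dot wB_-$ \cite{Lus}. For such $u$ and any $t$, there is a unique $u_1\in U$ with $u_1t\dot w\,\iota u^{-1}\iota\in B_-$, and the diagonal blocks of $u_1$ are trivial. We obtain a second open torus in $Z$. On it $F=\sum_k\tau_k+\sum_iq_i\psi_i(\tau)$ for some functions $\psi_i$. As in Lemma \ref{lem:chart}, $\omega_Z$ is a non-zero constant multiple of $\bigwedge d\log\tau_k$.

By \eqref{eq:minors}, the change of coordinates $\tau\mapsto\hat y$ is birational, independent of $q$, and given by ratios of polynomials with non-negative coefficients. Comparing the terms of $F$ without $q$ gives
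\[
F_0:=\sum_{e\in\sigma_0}x_e=\sum_k\tau_k .
\]
If $\tau=e^{-t\xi}$, then $-t^{-1}\log\hat y=\rho(\xi)+O(1/t)$ uniformly, for a piecewise linear map $\rho$.

Suppose that the entries of $\xi$ are independent over $\Q$. Comparing leading terms of the two volume forms shows that $\det d\rho(\xi)$ is a non-zero constant independent of $\xi$. So the monomial valuation in $\tau$ of weight $\xi$ is the monomial valuation in $\hat y$ of weight $\rho(\xi)$. Since $\tau$ and $\hat y$ generate the same field, the determinant is $\pm1$ and $\rho$ is injective on such $\xi$. Hence $\rho$ is a homeomorphism, given piecewise by elements of $GL_N(\Z)$. On positive points the change of coordinates is then a proper local diffeomorphism, and hence a diffeomorphism.

We compute the limit of the measures $t^{|v|-N}fe^{-F_0}\omega$ on compact sets in both charts, as in \eqref{eq:measure}. In the chart $\tau$, by $(*)$, it is supported on the faces of the orthant indexed by the subwords $S$ which are reduced words for $v$. Its density on such a face is
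\[
c=\int_{\R_{>0}^S}f\Bigl(\prod_{k\in S}(1+\tau_kE_{a_k,a_k+1})\Bigr)\prod_{k\in S}e^{-\tau_k}\frac{d\tau_k}{\tau_k}>0 .
\]
This does not depend on $S$, because Lusztig's braid moves \cite{Lus} preserve the product, the sum $\sum\tau_k$ and the Haar measure. Now transport the limit by $\rho$, and recall that $f_\nu\ge0$. We find that the union \eqref{eq:Kv} has pure dimension $N-|v|$, and that $\sum_{\sigma(\nu)=\sigma}f_\nu c(\nu)=c$ for each of its maximal faces $\Pi_\sigma$. By Step 1, the function $f/c$ has the required property for $\Omega_v$.

Finally, $\Omega_v$ has codimension $|v|$, so its preimage is $\widetilde\Omega_v$. The $\Omega_v$ are therefore distinct, and by counting they give all Schubert classes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(d)}
Take $\Omega$ and $f$ as in Lemma \ref{lem:schubert}. Let $\gamma=\sum_de^{-dt}\gamma_d$, with $\gamma_d\in H_T^*(X_\sm)$, be the class $[f\omega]\in G^-(Z)$ at $z=1$. Integration over the positive part of $Y_1$ is a flat functional on $G^-(Z)$. So there is a class $g$, holomorphic in small $\lambda$ and independent of $f$ and $t$, such that
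\[
\int_{x>0}fe^{-F_\lambda}\omega=\int_{X_\sm}g\cup e^{t\bphi}\cup(1+O(e^{-t}))\gamma .
\]
Replace $\lambda$ by $\lambda/t$, so that $e^{-F_\lambda}$ becomes $e^{-F+\langle\lambda,\wt(\eta)\rangle}$. The integral of $e^{\langle\lambda,\wt\rangle}$ over $\Pi_\sigma$ is the equivariant volume of $X_\sigma$. By \eqref{eq:measure} and Lemma \ref{lem:schubert}, the left-hand side is therefore $t^{\dim\Omega}(\int_\Omega e^{\bphi}+o(1))$. On the right-hand side, a class $\gamma'$ of degree $2j$ contributes $t^{N-j}\int e^{\bphi}\cup\gamma'$. By localization, this function of $\lambda$ determines $\gamma'$.

The case $f=1$, $\Omega=X_\sm$ shows that $g=1+{}$terms of positive degree. The general case then shows that
\[
\gamma_d=0\quad\text{for }d<0,\qquad \gamma_0=[\Omega]+\text{terms of higher degree}.
\]

Now set $\lambda=0$ and write $\theta(s_\alpha)=L\alpha'$. Let $j\le k$, and assume by induction that $\alpha'$ has no components of degree $<2j$. For $\dim\Omega=j$, the pairing $(\theta s_\alpha,\gamma)$ tends to $\alpha'\cdot[\Omega]$. This pairing equals $(s_\alpha,[f\omega])$. By Lemmas \ref{lem:limit} and \ref{lem:schubert}, it tends to $0$ if $j<k$, and to $\alpha\cdot r_*[\Omega]$ if $j=k$. Hence $\alpha'=r^*\alpha+{}$terms of higher degree. \qed

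\section{The image of $\theta$}\label{sec:image}

\subsection{Subconnections of the quantum connection}

\begin{lemma}\label{lem:ring}
The ring $QH^*(X_\sm)$ is semisimple for generic $q$. The ring $QH^*_T(X_\sm)\otimes\C(q,\lambda)$ is a field, generated by the $\bphi_i$.
\end{lemma}

\begin{proof}
By \cite{AS,Kim}, the spectrum consists of the tuples of monic polynomials $P_p(x)$ of degrees $k_p$ such that $Q_{l+1}=\prod_k(x-\lambda_k)$. Here $Q_0=1$, $Q_1=P_1$ and $Q_{i+1}=P_{i+1}Q_i\pm q_iQ_{i-1}$.

Let $\lambda=0$. By induction on $l$, all solutions of $Q_l=x^{n_l}$ are simple for generic $q_1,\dots,q_{l-1}$. Near each of them, $Q_{l-1}$ is a holomorphic function of $Q_l$. At the solution itself $c=Q_{l-1}(0)$ is non-zero, since consecutive $Q_i$ are coprime. Put $q_l=\varepsilon^n$, and rescale $x$ and the roots of $P_{l+1}$ and $Q_l$ by $\varepsilon$. The equation becomes $P_{l+1}Q_l=x^n\mp c+O(\varepsilon)$, which has $\binom n{n_l}$ simple solutions. In total we have found $\dim H^*(X_\sm)$ points.

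For generic $\lambda$ and $q=0$, the points are the ordered partitions of the $\lambda_k$ into blocks, and the $\bphi_i$ separate them. If only $q_i$ is non-zero, the equation changes the product $P_iP_{i+1}$ by the constant $\mp q_i$. A generic polynomial has full symmetric monodromy, so the monodromy in $q_i$ permutes the elements of these two blocks arbitrarily. The total monodromy is thus transitive.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\lambda=0$. Let $\cE\subset H^*(X_\sm)\otimes\K$ be a subspace which is preserved by $\nabla$, homogeneous, and defined over $\R$. Then $\cE=H^\circ\otimes\K$ for a graded subspace $H^\circ$ which is preserved by the Lefschetz $\mathfrak{sl}_2$ of $\bphi$ and has non-degenerate pairing.
\end{lemma}

\begin{proof}
For generic $z$, the subspace $L^{-1}\cE$ is constant and invariant under monodromy. So $\widetilde L^{-1}\cE$ is independent of $q$ and preserved by $\bphi\,\cup$. Since $\widetilde L\to1$ as $z\to\infty$, the same is true of $H^\circ:=\lim_{z\to\infty}\cE$.

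Fix a generic $q$, and let $\mu$ act on $H^{2j}$ by $j-N/2$. By homogeneity, $\cE$ is preserved by $\nabla_z=z\frac{\partial}{\partial z}-z^{-1}(c_1\star)+\mu$. Let $w(z)=w_0+\dots+w_dz^d$, with $w_d\neq0$, be a nowhere vanishing polynomial generator of the top exterior power of $\cE$. Then $\nabla_zw=(a/z+a')w$ for some constants $a$ and $a'$.

By Theorem \ref{thm:chow} and Lemma \ref{lem:ring}, the critical points of $F$ on the fibre of $Z$ are non-degenerate. At a critical point with value $\varpi$, expand $z^{-N/2}\int e^{(F-\varpi)/z}(\cdot)$ by formal stationary phase. These expansions identify $(H^*(X_\sm)[\![z]\!],\nabla_z)$ with a direct sum of connections $(\C[\![z]\!],\,z\frac{\partial}{\partial z}-\varpi/z)$. Looking at a component of $w$ which is non-zero at $z=0$, we get $a'=0$.

The coefficient of $z^d$ now gives $\mu w_d=-dw_d$. So $H^\circ$ is graded, and the trace of $\mu$ on it is $-d\le0$. By the hard Lefschetz theorem, $\bphi^{N-2j}$ embeds the part of $H^\circ$ of degree $2j\le N$ in the part of degree $2N-2j$. So this trace is also $\ge0$. Hence $d=0$, and these embeddings are bijective. Thus $\cE=H^\circ\otimes\K$, and $H^\circ$ is a real $\mathfrak{sl}_2$-submodule. Its pairing is non-degenerate by the Hodge--Riemann relations.
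\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)--(c)}
By (d) we have $\theta(s_1)=L(1+\cdots)$ and $\theta(L[{\rm pt}])=L[{\rm pt}]$. By homogeneity, the second identity holds for all $z$. For this pair of sections both pairings in \eqref{eq:isom} equal $1$. So $c_Z=c_Y\neq0$, and $\theta$ preserves the pairing, equivariantly or not.

The equivariant quantum connection of $X_\sm$ is irreducible over $\K$. Indeed, the limit of a subconnection as $z\to0$ has the same dimension and is preserved by the $\bphi_i\star$, so it is an ideal in the field of Lemma \ref{lem:ring}. The map \eqref{eq:restr} is non-zero over $\K$, since $\int_{x>0}e^{-F_\lambda/z}\omega\neq0$. It is therefore injective, and $\theta$ is surjective. As $\theta$ preserves the pairing, its kernel is $\cW$. This proves (c).

Irreducibility also shows that the isomorphism of Theorem \ref{thm:chow} is determined by $[\omega_Z]\mapsto1$. So it is defined over $\R$. Hence Lemma \ref{lem:rigid} applies to the image of the non-equivariant $\theta$. The pairing on this image is non-degenerate, so again $\Ker\theta=\cW$. This proves (a).

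Since $H^\circ\otimes\K$ is a subconnection, $H^\circ$ is preserved by the $\bphi_i\star$ for all $q$. It contains $1$, because it is graded and $\theta(s_1)=L(1+\cdots)$. So $H^\circ=H^*(X_\sm)$ whenever the cohomology is generated by divisors. For $\Gr(k,n)$ we have $H^*=\wedge^k\C^n$. By the quantum Pieri rule, $\bphi_1\star$ is induced by a principal nilpotent element of $\mathfrak{sl}_n$ plus $\pm q_1$ times the opposite corner matrix. For odd $n$, every proper subalgebra containing the principal $\mathfrak{sl}_2$ lies in the corresponding $\mathfrak{so}_n$ \cite[Chapter 11]{Katz}, and the corner matrix does not. So $H^\circ$ is an $\mathfrak{sl}_n$-submodule, and it is everything. This proves (b). \qed

\section{Example: $\Gr(3,6)$}\label{sec:36}

The ladder diagram has four boxes, which we label $sw$, $nw$, $se$, $ne$ by their positions. Let $e_1,\dots,e_4$ be the edges of the roof which join two dots. They contain no primitive collection, so $R_{e_1}R_{e_2}R_{e_3}R_{e_4}\neq0$.

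\begin{theorem}\label{thm:36}
Put $A=q_{sw}q_{nw}q_{se}q_{ne}$ and $B=q_{ne}(1-q_{nw})(1-q_{se})$. In $QH^*(X_\res)$ we have
\[
R_{e_1}\star R_{e_2}\star R_{e_3}\star R_{e_4}
=\frac{R_{e_1}R_{e_2}R_{e_3}R_{e_4}}{\sqrt{(1-A-B)^2-4AB}} .
\]
This is not meromorphic near any point of $\Exc$. In particular {\rm(C1)} is false.
\end{theorem}

\begin{proof}
Let $\nu$ be the indicator of $\{e_1,\dots,e_4\}$. The section $LI^\nu=\prod_k(z\nabla_{e_k})1$ is polynomial in $z$, and its value at $z=0$ is the quantum product above. The series $I^\nu$ is homogeneous of degree $4$, and each of its terms is a multiple of $\prod_kR_{e_k}$. So $LI^\nu$ is independent of $z$ and equals $\lim_{z\to\infty}I^\nu$. A term survives in this limit only if it does not involve $q_1$ and $\beta-\nu$ has exactly four negative entries.

Let $\beta=aC_{sw}+bC_{nw}+cC_{se}+dC_{ne}$. The entries of $\beta-\nu$ on the twelve edges between dots are
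\[
-b-1,\ -c-1,\ -d-1,\ -d-1;\qquad a,\ a,\ b,\ c;\qquad b-a,\ c-a,\ d-b,\ d-c .
\]
The coefficient of $\prod_kR_{e_k}$ in the limit is therefore
\[
\sum_{0\le a\le b,c\le d}\frac{(-1)^{b+c}\,d!^2\ q_{sw}^aq_{nw}^bq_{se}^cq_{ne}^d}{a!^2(b-a)!(c-a)!(d-b)!(d-c)!}
=\sum_{0\le a\le d}\binom da^2A^aB^{d-a}.
\]
By the generating function of the Legendre polynomials, this is $((1-A-B)^2-4AB)^{-1/2}$. In the variables $\varepsilon_b=q_b-1$, the polynomial under the root has leading form $(\sum_b\varepsilon_b)^2-4\varepsilon_{nw}\varepsilon_{se}$. This form has rank three, so it is not a square.
\end{proof}

\section{Example: $\Gr(4,8)$}\label{sec:48}

The square root in Theorem \ref{thm:36} disappears in a suitable frame, namely any basis of $\cQ$. The next example concerns eigenvalues, so it does not depend on the frame.

\begin{theorem}\label{thm:48}
For $\Gr(4,8)$, the eigenvalues of $\phi_1\star$ are unbounded in every neighbourhood of every point of $\Exc$. In particular {\rm(C2)} is false.
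\end{theorem}

\begin{proof}
The fibrewise critical points of $F$ on $Y$ are the points $x=u_1C_1+\sum_bu_bC_b$ with all $x_e\neq0$. By Theorem \ref{thm:toric}, the characteristic polynomial of $\phi_1\star$ is that of the function $u_1$ on the Jacobian ring. By homogeneity, its non-leading coefficients are rational functions of the $q_b$ times positive powers of $q_1$. If the theorem were false, these functions would be bounded near $q_b=1$, and hence regular there. Then $u_1$ would tend to $0$ along any family of critical points with $q_1\to0$ and all $q_b\to1$.

Take $u_1=1$, and give the nine boxes the values
\[
(u_b)=\begin{pmatrix}
-\varepsilon^5&\varepsilon^3&-\varepsilon^2\\
\varepsilon^{-2}&\varepsilon^{-1}&\varepsilon^{-2}\\
1-\varepsilon^2&1-\varepsilon^3&1-\varepsilon^5
\end{pmatrix}.
\]
Extend $u$ by $0$ to the left and below, and by $1$ to the right and above. Then
\[
q_b=\frac{(u_b-u_{\rm left})(u_b-u_{\rm below})}{(u_{\rm above}-u_b)(u_{\rm right}-u_b)} .
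\]
As $\varepsilon\to0$, the numerator and the denominator have the same leading term in every box, namely
\[
\begin{pmatrix}
\varepsilon^3&-\varepsilon^2&1\\
\varepsilon^{-4}&-\varepsilon^{-3}&\varepsilon^{-4}\\
1&\varepsilon^2&\varepsilon^3
\end{pmatrix}.
\]
So all $q_b\to1$. The product of the $x_e$ along the roof is
\[
q_1=(1+\varepsilon^5)(1-\varepsilon^3)(1+\varepsilon^2)^2(1-\varepsilon^{-2})\,\varepsilon^5\longrightarrow0 .
\]
Since $u_1=1$ throughout, this is a contradiction.
\end{proof}

\end{document}
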